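\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent\textit{Proof :} }
\newcommand{\QED}{\hfill Q.E.D.\medskip}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[ADM and Bondi energy-momenta]{ADM and Bondi energy-momenta at radiative spatial infinity -- exact defects, existence and good perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the ADM and Bondi energy-momenta of Bondi's radiating vacuum spacetimes whose news is bounded and has finite energy, but need not decay. On the slices $t=u+r+f$, for an optimal class of $f$, the ADM surface integrals differ from the past limit of the Bondi energy-momentum by explicit defects whose means tend to zero. Under Zhang's Condition D the defects vanish for every $f$. Without a bound on the time derivative of the news, we determine exactly which of the perturbations of Huang and Zhang remove both defects. We also construct the spacetimes: for any such news that is entire in the angles, the Bondi series converges up to spatial infinity.
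\end{abstract}

\maketitle

\section{Introduction}

The energy-momentum of an isolated system can be measured at spatial infinity \cite{ADM} or on a cut of null infinity \cite{BBM,S}. A basic question is whether the first is the past limit of the second. The answer is affirmative under the conformal regularity assumptions of \cite{AM,H}, and for Bondi's metrics under Zhang's {\bf Condition C} \cite{Z}. For developments of small Cauchy data the two masses were identified in \cite{CK,L,HV,HL}. In these works a derivative of the metric gains essentially one power of $r$ near spatial infinity, so that the news decays at a definite rate. To our knowledge, the same gain is built into the known constructions of vacuum spacetimes near spatial infinity, including the recent ones with very slow fall-off \cite{KK,LOW,Sh}.

To admit radiation, Zhang proposed {\bf Condition D}, under which derivatives gain nothing. Corrections to the equality of the two energy-momenta were computed on the slices of $t=u+r$ in \cite{Z,HZ2}. In \cite{HZ3}, Huang and Zhang took $t=u+r+f$ with
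\begin{equation}\label{fHZ}
f=a_1\ln r+a_2(\theta,\psi)+a_3,\qquad \breve\nabla^ja_3=O(r^{-1-j}),\quad j\le2,
\end{equation}
where $a_1$ is constant and $\breve\nabla$ is the Euclidean derivative. Their corrections depend on $a_2$. They looked for a good perturbation, that is, one which removes the corrections. They obtained separate sufficient conditions for the energy and for the momentum, and concluded that in general no $f$ serves for both. Their computation treats the Bondi expansions as uniform up to spatial infinity, which is possible only when the momentum vanishes (Remark \ref{nonuniform}).

We work under a weaker hypothesis, {\bf Condition E}. It allows arbitrary momentum, unbounded shear, and news that does not tend to zero. We prove the following.
\begin{itemize}
\item[(a)] If $\breve\nabla f=o(r^{-1/2})$ and $\breve\nabla^2f=o(r^{-3/2})$, the ADM surface integrals equal the past limit of the Bondi energy-momentum plus explicit defects, up to $o(1)$. The function $f$ enters the defects only through the position of the sphere (Theorems \ref{energy} and \ref{momentum}). Here $o$ cannot be replaced by $O$.
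\item[(b)] The means of the defects tend to zero. Hence each ADM quantity equals the Bondi limit whenever it exists (Theorem \ref{mean}).
\item[(c)] Every bounded news of finite energy that is entire in the angles occurs in a vacuum spacetime satisfying {\bf Condition E}. It may be large, and its oscillation in $u$ is unrestricted (Theorem \ref{exist}).
\item[(d)] Under {\bf Condition D}, every $f$ in (a) is good for energy and momentum together (Theorem \ref{D}). If the bound on the time derivative of the news is dropped, a perturbation (\ref{fHZ}) is good in all spacetimes if and only if the critical set of $a_2$ has zero area (Theorem \ref{good}).
\end{itemize}
In particular, the obstruction described in \cite{HZ3} does not occur.

Several tools are borrowed. Integration of the constraints along a cone goes back to \cite{BBM,S}; see also \cite{CP}. Averaged ADM integrals are used in \cite{LL}, and the role of the exponent $1/2$ is known from \cite{B,C}. The proof of (c) uses the method of majorants. Analytic solutions near a finite piece of null infinity were obtained by Friedrich \cite{F}. The new points here are uniformity as $u\to-\infty$ and the absence of analyticity in $u$. We do not treat boosted slices, and (c) produces an exterior region only.

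Section 2 recalls the field equations and introduces {\bf Condition E}. Section 3 describes the slices. Sections 4 and 5 treat the energy and the momentum. Section 6 constructs the spacetimes, and Section 7 classifies the good perturbations.

\section{Bondi's radiating vacuum spacetimes}

Let $q$ be the unit metric on $S^2$, with connection $D$, area form $dS$ and local coordinates $x^a$. Norms, contractions and $\dv$ refer to $q$ unless marked otherwise. The symmetric trace-free part of a 2-tensor $T$ is $T^\circ$. A dot denotes $\partial_u$, and $\vt=-r\partial_r$. All tensors are smooth on the whole sphere; this replaces the regularity {\bf Conditions A} and {\bf B} of \cite{HZ3}. We write Bondi's metric as
\begin{equation}\label{metric}
\tilde g=-(1-A)e^{2\beta}du^2-2e^{2\beta}du\,dr+H_{ab}(r\,dx^a-B^adu)(r\,dx^b-B^bdu),
\end{equation}
where $H=J+(1+\frac12|J|^2)^{1/2}q$ and $J=J^\circ$, so that $\det H=\det q$. In the notation of \cite{HZ3}, $A=1+V/r$ and $B$ has orthonormal components $(rU,rW)$.

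Let $\nabla$ and $\mathcal R$ be the connection and scalar curvature of $H$, and put $\Pi_a=e^{-2\beta}H_{ab}(\vt+1)B^b$. In these variables the main equations \cite[(28)--(30), (32)]{MW} are
\begin{align}
\vt\beta&=-\tfrac1{16}|\vt H|_H^2,\label{e1}\\
(\vt-2)\Pi&=\dv_H\vt H-2(\vt+2)D\beta,\label{e2}\\
2(\vt-1)A&=e^{2\beta}\big(\mathcal R-2\Delta_H\beta-2|D\beta|_H^2-\tfrac12|\Pi|_H^2\big)-2+(3-\vt)\dv B,\label{e3}\\
(\vt-1)\dot H&=r^{-1}\mathcal T\quad\text{modulo multiples of }H,\label{e4}
\end{align}
where $\mathcal T_{ab}$ is the symmetric part of
\begin{align*}
&-\tfrac12(\vt-1)\big[(1-A)\vt H_{ab}\big]+H_{ca}\nabla_b(1-\vt)B^c-2e^\beta\nabla_a\nabla_be^\beta-\tfrac12e^{2\beta}\Pi_a\Pi_b\\
&-\tfrac12(\vt H_{ab})\dv B-B^c\nabla_c\vt H_{ab}+(\vt H_{ac})H_{be}(\nabla^cB^e-\nabla^eB^c).
\end{align*}
At fixed $u$ we assume the usual differentiable expansions
\begin{equation}\label{exp}
\begin{gathered}
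J=\frac Cr+O(r^{-3}),\qquad B=-\frac lr+O(r^{-2}),\qquad A=\frac{2M}r+O(r^{-2}),\\
\beta=O(r^{-2}),\qquad \Pi=-\frac{2l}r+\frac{6L}{r^2}+O(r^{-3}),\qquad l=\tfrac12\dv C.
\end{gathered}
\end{equation}
Here $M$ is the mass aspect and $\dot C$ is the news. The functions $c,d$ of \cite{HZ3} are the orthonormal components of $C/2$. By the Bianchi identities, a solution of (\ref{e1})--(\ref{e4}) with these expansions is vacuum if and only if
\begin{align}
\dot M&=\tfrac12\dv\dot l-\tfrac18|\dot C|^2,\label{Mdot}\\
\dot L_a&=-\tfrac13D_aM+\tfrac16D^b(D_bl_a-D_al_b)+\mathcal B_a,\label{Ldot}
\end{align}
where $\mathcal B$ is a fixed linear combination of contractions of $C\otimes D\dot C$ and $DC\otimes\dot C$ \cite[(23)--(25), (58), (59)]{MW}.

Let $n^0=1$ and let $n^1,n^2,n^3$ be the coordinate functions of $S^2\subset\mathbb R^3$. The Bondi energy-momentum is
\[
m_\nu(u)=\frac1{4\pi}\int_{S^2}Mn^\nu\,dS.
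\]
Since $(DDn^\nu)^\circ=0$, we have $\int n^\nu\dv\dv T\,dS=0$ whenever $T=T^\circ$. Thus $M$ may be replaced in this integral by
\[
\mu=M-\tfrac12\dv l,\qquad\text{which satisfies}\qquad\dot\mu=-\tfrac18|\dot C|^2.
\]

We assume that the metric is defined on
\[
\Omega=\Omega_{\kappa,R}=\{u\le0,\ \kappa r>R-u\}\times S^2
\]
for some $\kappa>1$ and $R>0$. We write $F=O_k(\ep)$ if $|\vt^iD^jF|\lesssim\ep(r)$ on $\Omega$ for $i+j\le k$.

\begin{description}
\item[Condition E] There is a positive non-increasing function $\ep(r)$ with $\int^\infty\ep^2dr<\infty$ such that
\begin{itemize}
\item[(E1)] $J,\ B,\ A=O_3(\ep)$;
\item[(E2)] $\dot J-\dot C/r,\ \ \dot B+\dot l/r,\ \ \dot A-2\dot M/r,\ \ \dot\beta=O_1(\ep/r)$;
\item[(E3)] $\dot C(u)$ is bounded in $C^3(S^2)$, and $m_0(u)$ is bounded.
\end{itemize}
\item[Condition D$'$] {\bf Condition E} holds with $\ep=1/r$, and $\ddot C$ is bounded.
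\end{description}

Zhang's {\bf Condition D} asks that $J,B,A,r\beta$ and their first two derivatives be $O(1/r)$. In \cite{HZ3} it is used together with expansions that are differentiated term by term, uniformly in $u$. Read in this way it implies {\bf Condition D$'$}, which is all that we retain from it. When $\ep=1/r$, the bound on $m_0$ follows from (E1).

Under {\bf Condition E} we have $\ep=o(r^{-1/2})$ and
\begin{equation}\label{finite}
\int_{-\infty}^0\int_{S^2}|\dot C|^2\,dS\,du<\infty.
\end{equation}
So $\mu(u,\cdot)$ converges in $L^1$ as $u\to-\infty$, and the limits $m_\nu(-\infty)$ exist. The function $\ep^2+\int_r^\infty\ep(\rho)^2\rho^{-1}d\rho$ is non-increasing and integrable. Replacing $\ep^2$ by it and integrating (\ref{e1}), we may assume that $\beta$ and $\vt\beta$ are $O_2(\ep^2)$. This changes $\ep=1/r$ only by a constant factor.

\begin{rmk}\label{nonuniform}
Suppose that $C(u)$ is bounded in $C^1$. Pairing (\ref{Ldot}) with $Dn^k$ gives
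\[
\int_{S^2}\dot L\cdot Dn^k\,dS=-\frac{8\pi}3m_k+O(\|\dot C\|_{L^2}).
\]
By (\ref{finite}), $L$ grows linearly in $u$ unless all $m_k(-\infty)$ vanish. On a slice, where $|u|\sim r$, the $L$-term in (\ref{exp}) is then as large as the leading term. {\bf Condition E} allows this.
\end{rmk}

The next lemma takes the place of uniform expansions.

\begin{lem}\label{cone}
Under {\bf Condition E}, the quantities
\[
\mathcal M_\nu(u,r)=\frac r{16\pi}\int_{S^2}n^\nu\big(2A+(1-\vt)\dv B\big)dS
\]
satisfy $|\mathcal M_\nu(u,r)-m_\nu(u)|\lesssim\int_r^\infty\ep^2$, uniformly on $\Omega$.
\end{lem}
\pf Equations (\ref{e2}) and (\ref{e3}) give
\begin{align*}
(\vt-2)(\vt+1)B&=\vt\dv J+O_1(\ep^2),\\
2(\vt-1)A&=\dv\dv J+(3-\vt)\dv B+O(\ep^2).
\end{align*}
Since $\partial_r(rF)=(1-\vt)F$ and $(1-\vt)^2-(3-\vt)=(\vt-2)(\vt+1)$,
\[
\partial_r\big[r\big(2A+(1-\vt)\dv B\big)\big]=\dv\dv(\vt-1)J+O(\ep^2).
\]
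Hence $\partial_r\mathcal M_\nu=O(\ep^2)$. By (\ref{exp}), $\mathcal M_\nu(u,r)\to m_\nu(u)$ as $r\to\infty$. \QED

\section{Initial data sets}

In Sections 3--5 we assume {\bf Condition E}. Put $y^i=rn^i$, and let $g_0$ be the Euclidean metric in these coordinates. We call a smooth function $f(r,x)$ \emph{admissible} if
\[
\breve\nabla f=o(r^{-1/2}),\qquad\breve\nabla^2f=o(r^{-3/2}).
\]
This class contains (\ref{fHZ}), and its members are $o(r^{1/2})$. Fix such an $f$ and a non-increasing function $\lambda=o(r^{-1/2})$ with $\ep+|\breve\nabla f|+r|\breve\nabla^2f|\le\lambda$. Errors of size $r\lambda^2$ then tend to zero.

The slice $N_{t_0}=\{u+r+f=t_0\}$ is the graph of $u=\phi(r,x):=t_0-r-f$. For large $r$ it lies in $\Omega$ and is spacelike. Its radial coordinate field is $X_r=\partial_r-(1+f_r)\partial_u$. Let $g$ be the induced metric and $\mathbf n$ the future unit normal. The second fundamental form is $h(X,X')=\tilde g(\mathbf n,\tilde\nabla_XX')$, with the same sign as in \cite{HZ3}.

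For a function $F(u,r,x)$ we write
\[
\oint F=\int_{S^2}F(\phi(r,x),r,x)\,dS.
\]
Derivatives of spacetime quantities under $\oint$ are taken before setting $u=\phi$. The ADM surface integrals are
\begin{align*}
\mathbb E(r)&=\frac{r^2}{16\pi}\int_{S^2}(\partial_jg_{ij}-\partial_ig_{jj})n^i\,dS,\\
\mathbb P_k(r)&=\frac{r^2}{8\pi}\int_{S^2}\big(h-(\tr_gh)g\big)(\partial_{y^k},X_r)\,dS.
\end{align*}
We also write $\mathbb P_0=\mathbb E$.

\begin{lem}\label{tilt}
Let $u_r=\max\phi(r,\cdot)$.
\begin{itemize}
\item[(i)] For a vector field $T(u,x)$ on $S^2$, $\oint\dv T=\oint\dot T\cdot Df$.
\item[(ii)] If $\dot F=O(\lambda)$, then $\oint F=\int_{S^2}F(u_r,r,\cdot)\,dS+o(1)$.
\item[(iii)] $\oint n^\nu\mu\to4\pi m_\nu(-\infty)$ as $r\to\infty$.
\end{itemize}
\end{lem}
\pf The divergence of $x\mapsto T(\phi(r,x),x)$ is $\dv T-\dot T\cdot Df$, which gives (i). The oscillation of $\phi(r,\cdot)$ is $O(r\lambda)$, which gives (ii). Finally, $\mu(u_r,\cdot)\le\mu(\phi,\cdot)\le\mu(-\infty,\cdot)$, which gives (iii). \QED

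\begin{lem}\label{g}
Let $\tau=r^{-2}q^{ab}g_{ab}-2$. Then $g(X_r,X_r)=1+A+O(\lambda^2)$, $\tau=O(\lambda^2)$, and
\[
r^2X_r\tau=-r\,\dot C\cdot J+2\,\dot l\cdot Df+o(1).
\]
\end{lem}
\pf With $p=Df/r=O(\lambda)$, (\ref{metric}) gives
\begin{align*}
g(X_r,X_r)&=e^{2\beta}(1-f_r^2)+(1+f_r)^2\big(e^{2\beta}A+|B|_H^2\big),\\
r^{-2}g_{ab}&=H_{cd}(\delta^c_a+B^cp_a)(\delta^d_b+B^dp_b)-(1-A)e^{2\beta}p_ap_b.
\end{align*}
So $\tau$ is a smooth function of $(J,B,A,\beta,p)$, equal to $\frac12|J|^2+2B\cdot p-|p|^2$ up to cubic terms. The $r$-derivatives of these arguments are $O(\lambda/r)$. Their $u$-derivatives are $O(1/r)$ and are given by (E2), with $\dot p=0$. The formula follows, with error $O(r\lambda^2)$. \QED

\begin{lem}\label{h}
Put
\[
I_k=r\Big[n^k(2A+\dv B)-\tfrac12Dn^k\cdot\big(DA-(\vt+1)B\big)\Big].
\]
Then
\[
8\pi\mathbb P_k(r)=\oint\Big[I_k+\big(\tfrac12\dot C+\dot Mq\big)(Dn^k,Df-rB)\Big]+o(1).
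\]
\end{lem}
\pf Use the spacetime coordinates $y^0=u+r$, $y^i$, in which $\partial_0=\partial_u$. Split each derivative as $\partial_\alpha=\bar\partial_\alpha+(\partial_\alpha u)\partial_u$. Thus $\bar\partial_0=0$, and $\bar\partial_i$ is the Euclidean derivative at fixed $u$. The components of $\tilde g$ differ from the Minkowski values by $O(\lambda)$. Their $\bar\partial$-derivatives are $O(\lambda/r)$ and their $u$-derivatives are $O(1/r)$. Also $\mathbf n=\partial_0+O(\lambda)$, and the coordinate fields of the slice are $\partial_i-f_i\partial_0$. Splitting the Christoffel symbols accordingly, we get
\[
h=\breve\nabla^2f+h'+h''+O(\lambda^2/r),
\]
where $h'_{ij}=\frac12(\bar\partial_i\tilde g_{0j}+\bar\partial_j\tilde g_{0i})$ and, with $G=\partial_u\tilde g$,
\[
h''(X,X')=\tfrac12\big[X(u)G(\mathbf n,X')+X'(u)G(\mathbf n,X)-\mathbf n(u)G(X,X')\big].
\]
The first two terms are $O(\lambda/r)$, so in their contributions $g$ may be replaced by $g_0$.

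The Hessian contributes nothing. Indeed, $f_{kj}-\delta_{kj}f_{ii}=\partial_i(f_j\delta_{ik}-f_i\delta_{jk})$ is the divergence of a tensor antisymmetric in $i,j$, and so has zero flux.

For $h'$ we have $\tilde g_{0j}dy^j=-(A\,dr+rB_adx^a)+O_1(\ep^2)$. Up to negligible terms, its polar components are therefore
\[
h'_{ra}=-\tfrac12\big(D_aA-(\vt+1)B_a\big),\qquad r^{-2}q^{ab}h'_{ab}=-r^{-1}(2A+\dv B).
\]
Since $\partial_{y^k}=n^k\partial_r+r^{-1}Dn^k$ in Euclidean space, $h'$ contributes $\oint I_k$.

It remains to treat $h''$. The level sets of $u$ in $N_{t_0}$ are spanned by
\[
W_a=\partial_a-\frac{f_a}{1+f_r}\,\partial_r.
\]
Let $\mathbf e$ be their outward unit normal in $N_{t_0}$, and let $\alpha=\mathbf n(u)=1+O(\lambda)$. The gradient of $u$ is null and parallel to $\partial_r$. Hence $\mathbf e(u)=-\alpha$, and $\mathbf n+\mathbf e$ is parallel to $\partial_r$. Since $\tilde g_{rr}$ and $\tilde g_{ra}$ vanish identically, so do $G(\partial_r,\partial_r)$ and $G(\partial_r,\partial_a)$. It follows that $g(W_a,W_b)=r^2H_{ab}$ and
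\[
h''(W_a,W_b)=-\frac\alpha2r^2\dot H_{ab},\qquad h''(\mathbf e,W_a)=0,
\]
\[
h''(\mathbf e,\mathbf e)=\frac\alpha2G(\mathbf n,\mathbf n)=\frac{\dot M+O(\lambda)}r.
\]
As $\tr_H\dot H=0$, the tensor $\pi''=h''-(\tr_gh'')g$ annihilates $\mathbf e$ exactly, and
\[
\pi''(W_a,W_b)=-r\big(\tfrac12\dot C+\dot Mq\big)_{ab}+O(r\lambda).
\]
Now $g(X_r,W_a)=(1+f_r)rH_{ab}B^b-e^{2\beta}f_a$. So the projections of $X_r$ and $\partial_{y^k}$ orthogonal to $\mathbf e$ are, respectively,
\[
r^{-2}\big(rB^a-D^af+O(r\lambda^2)\big)W_a,\qquad r^{-1}\big(D^an^k+O(\lambda)\big)W_a.
\]
Therefore $r^2\pi''(\partial_{y^k},X_r)=(\frac12\dot C+\dot Mq)(Dn^k,Df-rB)+O(r\lambda^2)$. \QED

\section{ADM and Bondi total energy}

\begin{thm}\label{energy}
Under {\bf Condition E}, for every admissible $f$ and every $t_0$,
\[
\mathbb E(r)=m_0(-\infty)+\mathbb D_0(r)+o(1),\qquad\mathbb D_0(r)=\frac1{16\pi}\oint\dot C\cdot rJ.
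\]
\end{thm}
\pf Write the ADM integrand in polar coordinates and discard a divergence on the sphere. By Lemma \ref{g},
\begin{align*}
16\pi\mathbb E(r)&=\oint\Big[2r\big(g(X_r,X_r)-1\big)-r\tau-r^2X_r\tau\Big]\\
&=\oint\big(2rA-2\,\dot l\cdot Df+\dot C\cdot rJ\big)+o(1).
\end{align*}
By (E2), Lemma \ref{tilt}(ii) and Lemma \ref{cone},
\[
\oint(2rA-4M)=16\pi\big(\mathcal M_0(u_r,r)-m_0(u_r)\big)+o(1)=o(1).
\]
Finally, $4M=4\mu+2\dv l$. Lemma \ref{tilt}(i) and (iii) give
\[
\oint\big(4M-2\,\dot l\cdot Df\big)=4\oint\mu\longrightarrow16\pi m_0(-\infty).
\]
\QED

\begin{rmk}
The class of admissible $f$ is optimal. In Minkowski space, $f=a\sqrt r$ gives $g(X_r,X_r)=1-a^2/(4r)$ and $\tau=0$. Thus $\mathbb E(r)=-a^2/8$, although $m_0=\mathbb D_0=0$.
\end{rmk}

\section{ADM and Bondi total momenta}

\begin{thm}\label{momentum}
Under {\bf Condition E}, for every admissible $f$, every $t_0$ and $k=1,2,3$,
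\[
\mathbb P_k(r)=m_k(-\infty)+\mathbb D_k(r)+o(1),
\]
where
\[
\mathbb D_k(r)=-\frac1{8\pi}\oint\big(\tfrac12\dot C+\dot Mq\big)(Dn^k,rB).
\]
\end{thm}
\pf Let $I_k^0$ be obtained from $I_k$ by substituting $2M/r$ for $A$ and $-l/r$ for $B$. Using $DDn^k=-n^kq$, we find
\begin{align*}
I_k^0&=n^k(4M-\dv l)-Dn^k\cdot(DM+l)\\
&=2n^k\mu-\dv\big[(\tfrac12C+Mq)(Dn^k,\cdot)\big].
\end{align*}
At fixed $u$, integration by parts gives $\int I_k\,dS=8\pi\mathcal M_k$ and $\int I_k^0\,dS=8\pi m_k$. By (E2), $\partial_u(I_k-I_k^0)=O(\ep)$. So Lemma \ref{tilt}(ii) and Lemma \ref{cone} yield $\oint(I_k-I_k^0)=o(1)$. By Lemma \ref{tilt}(i) and (iii),
\[
\oint I_k^0=8\pi m_k(-\infty)-\oint\big(\tfrac12\dot C+\dot Mq\big)(Dn^k,Df)+o(1).
\]
The last integral cancels the $Df$-term in Lemma \ref{h}. \QED

\begin{rmk}
If $rJ$ and $rB$ are replaced by $C$ and $-l$, the defects become the corrections of \cite{HZ3} for constant $a_2$. The further terms in $Da_2$ found there are absent. When $a_2$ is not constant, $u$ varies over the sphere of integration, and divergences taken at fixed $u$ no longer integrate to zero. Their contribution, given by Lemma \ref{tilt}(i), removes every explicit occurrence of $f$.
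\end{rmk}

\begin{thm}\label{mean}
Under {\bf Condition E}, for every admissible $f$, every $t_0$ and $\nu=0,1,2,3$,
\[
\lim_{\rho\to\infty}\frac1\rho\int_\rho^{2\rho}\mathbb P_\nu(r)\,dr=m_\nu(-\infty).
\]
In particular, if $\lim_{r\to\infty}\mathbb P_\nu(r)$ exists, it equals $m_\nu(-\infty)$.
\end{thm}
\pf We must show that the mean of $\mathbb D_\nu$ tends to zero. We have $\mathbb D_\nu=\oint F$ with $F=O(r\ep)$ and $\partial_rF=O(\ep)$. For fixed $x$, substitute $r'=r+f(r,x)$, so that $u=t_0-r'$. The Jacobian is $1+O(\lambda)$, and $r'-r=o(\rho^{1/2})$. Dropping the Jacobian, restoring the end points $\rho$ and $2\rho$, and replacing $r$ by $r'$ in $F$ each change the mean by $o(1)$. We may therefore assume that $f=0$.

Now $u$ is constant on each sphere. Insert (\ref{Mdot}) in $\mathbb D_k$ and integrate the term $\dv\dv\dot C$ by parts twice. Since $\dot C$ is bounded, we obtain for all $\nu$
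\[
|\mathbb D_\nu(r)|\lesssim r\ep(r)\,\|\dot C(t_0-r)\|_{L^2(S^2)}.
\]
By (\ref{finite}) and the Cauchy--Schwarz inequality, the mean is $O(\rho^{1/2}\ep(\rho))=o(1)$. \QED

\section{Existence of radiative spatial infinity}

For a tensor field $T$ on $S^2$, let $|T|_k$ be the largest sup norm of its iterated Lie derivatives of order at most $k$ along the three standard rotation fields. Put
\[
\|T\|_\sigma=\sum_{k\ge0}\frac{\sigma^k}{k!}|T|_k,
\]
and call $T$ \emph{entire} if this is finite for all $\sigma$. Finite sums of tensor spherical harmonics are entire.

\begin{thm}\label{exist}
Let $C(u)=C(u)^\circ$, $u\le0$, be smooth in $u$ with respect to every norm $\|\cdot\|_\sigma$. Suppose that each $\|\dot C(u)\|_\sigma$ is bounded and square integrable on $(-\infty,0]$. Let $M(0)$ and $L(0)$ be entire, and prescribe $J=C(0)/r$ on $u=0$.

Then for each $\kappa\in(1,2)$ there is $R$ such that the Bondi series in $1/r$ with these data converges on $\Omega_{\kappa,R}$. Its sum is a smooth vacuum metric satisfying {\bf Condition E}.

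If each $\|C(u)\|_\sigma$ is bounded, one can take $\ep=1/r$. If each $\|\ddot C(u)\|_\sigma$ is bounded as well, then {\bf Conditions D} and {\bf D$'$} hold.
\end{thm}

\pf We choose first $\sigma\ge1$, depending only on $\kappa$, and then $R\ge1$. All constants are independent of $R$.

\smallskip
\emph{Step 1: the data.} Rotations commute with $D$ and with contractions. Hence $|DT|_k\le c_0|T|_{k+1}$, with $c_0$ depending only on the rank, and $\|D^jT\|_\sigma\lesssim\|T\|_{\sigma+1}$. Define $M(u)$ and $L(u)$ by (\ref{Mdot}) and (\ref{Ldot}).

Let $w^*$ be the decreasing rearrangement of $\|\dot C(u)\|_{\sigma+1}$, and put $\omega(s)=1+\int_0^sw^*$. If $\|C(u)\|_{\sigma+1}$ is bounded, put $\omega=1$ instead. In both cases $\omega$ is concave and non-decreasing, so $\ep(s)=\omega(s)/s$ decreases. By Hardy's inequality, $\ep\in L^2(1,\infty)$. With $s=R-u$, we have
\begin{equation}\label{data}
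\begin{gathered}
\|C\|_\sigma+\|M\|_\sigma+\|\dot L\|_\sigma\lesssim\omega(s),\\
\|L\|_\sigma\lesssim s\,\omega(s),\qquad\|\dot C\|_\sigma+\|\dot M\|_\sigma\lesssim1.
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2: the spaces.} For $n\ge0$ set
\[
[T]_n=\sum_{k\ge0}\frac{n!\,\sigma^k}{(n+k)!}|T|_k.
\]
Then $[T]_0=\|T\|_\sigma$ and
\begin{equation}\label{alg}
[T]_{n+1}\le[T]_n,\qquad[T\otimes T']_{n+n'}\le[T]_n[T']_{n'},\qquad[DT]_{n+1}\le c_0\frac{n+1}\sigma[T]_n.
\end{equation}
The second inequality follows from Leibniz's rule and $\binom{n+j}j\binom{n'+j'}{j'}\le\binom{n+n'+j+j'}{j+j'}$. The other two are immediate.

Put $z=(s/\kappa r)^{1/2}$, so that $\Omega=\{z<1\}$ and $\vt z^n=\frac n2z^n$. For $m\ge0$, let $\bar X^m$ be the Banach space of formal series $F=\sum_nF_n(u)z^n$ with continuous coefficients and
\[
\sum_n(1+n)^m\sup_{u\le0}\,[F_n(u)]_n<\infty.
\]
Let $X^m=\ep(s)\bar X^m$, and let $\|F\|_m$ be the $\bar X^m$-norm of $F/\ep(s)$. By (\ref{alg}) these spaces have the following properties.
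\begin{itemize}
\item $\bar X^m$ is an algebra, $X^m$ is a module over it, and
\[
\|F\otimes F'\|_m\le\ep(R)\|F\|_m\|F'\|_m.
\]
\item Multiplication by $z$ and contractions are bounded on $X^m$.
\item $\vt$ and $zD$ map $X^{m+1}$ to $X^m$, the latter with norm $O(1/\sigma)$.
\item $(\vt-a)^{-1}$, for $2a\in\mathbb Z$, maps series in $X^m$ without a $z^{2a}$-term boundedly to $X^{m+1}$.
\end{itemize}
By (\ref{data}), the series $C/r$, $M/r$ and $L/r^2$ are bounded in each $X^m$. The series $s\dot C/r=\kappa z^2\dot C$ is bounded in each $\bar X^m$.

We seek $J=C/r+\chi$. The unknown $\chi=\chi^\circ$ lies in $X^2$ and contains only the powers $r^{-j}$, $j\ge3$. Call a function of $\chi$ \emph{small} if, on each fixed ball of $X^2$ and for large $R$, its norm and Lipschitz constant are $O(\ep(R))$. A product of two bounded Lipschitz functions with values in $X^m$ is small in $X^m$. So is a convergent power series in such functions that begins with quadratic terms.

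\smallskip
\emph{Step 3: the hypersurface equations.} The series $H-q-J$ is small in $X^2$. By (\ref{e1}), so is $\beta$.

Next, $H^{-1}\vt H=C/r+O(r^{-3})$, because $C_{ac}C^c{}_b=\frac12|C|^2q_{ab}$. Hence $\beta=-|C|^2/(32r^2)+O(r^{-3})$ and
\[
\dv_H\vt H=\frac{\dv C}r-\frac{D|C|^2}{4r^2}+O(r^{-3}).
\]
So the right side of (\ref{e2}) has no $r^{-2}$-term. After multiplication by $z$ it lies in $X^0$. We solve (\ref{e2}) with the free term $6L/r^2$, and then solve $(\vt+1)B=e^{2\beta}H^{-1}\Pi$. This gives $z\Pi\in X^1$ and $zB\in X^2$.

The $r^{-1}$-term on the right of (\ref{e3}) is $(\dv\dv C-2\dv l)/r=0$. After multiplication by $z^2$, that side lies in $X^0$. Solving with the free term $2M/r$ gives $z^2A\in X^1$.

Each term of $z^2\mathcal T$ is now in $X^0$. For instance,
\[
z^2(\vt-1)(A\,\vt H)=(\vt-2)\big[(z^2A)\vt H\big],\qquad z^2B^cD_c\vt H=(zB^c)(zD_c\vt H).
\]
Moreover $\mathcal T=O(r^{-2})$, since $\vt-1$ annihilates $1/r$. Each of $z\Pi$, $zB$, $z^2A$ and $z^2\mathcal T$ is the sum of its part linear in $(C,M,L,\chi)$ and a small remainder.

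\smallskip
\emph{Step 4: the evolution equation.} Define an endomorphism $\Phi$ of $TS^2$ by
\[
\vt\Phi=-\tfrac12H^{-1}(\vt H)\Phi,\qquad\Phi=I+O(r^{-1}).
\]
A Neumann series shows that $\Phi-I+\frac12J$ is small in $X^2$. The same holds for $\Phi^{-1}-I-\frac12J$, and both series are $O(r^{-2})$. Write $\Phi^*T=T(\Phi\,\cdot,\Phi\,\cdot)$; then $\Phi^*H=q$.

The anticommutator of two symmetric trace-free $2\times2$ matrices is a multiple of the identity. Applied to $\vt H$ and $\dot H$, this gives $(\vt-1)\Phi^*\dot H=(\Phi^*(\vt-1)\dot H)^\circ$. So (\ref{e4}) is equivalent to
\[
\Phi^*\dot H=Z:=\frac{\dot C}r+(\vt-1)^{-1}\big[r^{-1}(\Phi^*\mathcal T)^\circ\big].
\]
A symmetric $H$-trace-free tensor is determined by its $q$-trace-free part. Hence (\ref{e4}) is also equivalent to
\begin{equation}\label{evol}
s\dot\chi=\mathcal G(\chi):=s\big((\Phi^{-1})^*Z\big)^\circ-\kappa z^2\dot C.
\end{equation}
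The term of $\mathcal G$ that is bilinear in $J$ and $\dot C$ is the trace-free part of an anticommutator, so it vanishes. The remaining terms containing $\dot C$ are therefore $z^2\dot C$ times a small $O(r^{-2})$ series. Consequently $\mathcal G=O(r^{-3})$, and $\mathcal G$ is the sum of a linear part and a remainder that is small in $X^1$.

The linear part is read off from (\ref{e2}) and (\ref{e4}). If $\chi^{(j)}$ is the coefficient of $r^{-j}$, the linearized equations are
\begin{equation}\label{lin}
\begin{aligned}
\dot\chi^{(3)}&=-(DL)^\circ,\\
\dot\chi^{(j+1)}&=-\frac{j-1}2\chi^{(j)}-\frac{j-1}{(j+1)(j-2)}\big(D\dv\chi^{(j)}\big)^\circ,\qquad j\ge3.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 5: the fixed point.} Let $\mathcal IF$ be the solution of $s\dot\chi=F$ that vanishes at $u=0$. Regarding coefficients as functions of $s$,
\[
(\mathcal IF)_n(s)=-s^{-n/2}\int_R^s\varsigma^{\,n/2-1}F_n(\varsigma)\,d\varsigma.
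\]
Since $\omega$ is non-decreasing, for $n\ge6$ we have
\begin{equation}\label{gain}
\sup_u\frac{[(\mathcal IF)_n]_n}{\ep(s)}\le\frac1{n/2-1}\,\sup_u\frac{[F_n]_n}{\ep(s)}.
\end{equation}
Thus $\mathcal I$ maps $X^1$ to $X^2$, and (\ref{evol}) becomes
\[
\chi=\chi_L+K\chi+K'\chi+\mathcal Q(\chi).
\]
Here $\chi_L$, $K$ and $K'$ come from the three terms on the right of (\ref{lin}), and $\mathcal Q$ is small in $X^2$.

We have $K=-\frac\kappa2\mathcal I z^2(\vt-1)$. By (\ref{gain}), $K$ shifts the index $n$ to $n+2$ and multiplies the weighted supremum by at most $\kappa/2$. Hence $\|K^j\|\le(1+2j)^2(\kappa/2)^j$. As $\kappa<2$, the inverse of $I-K$ is bounded in terms of $\kappa$ alone.

The operator $K'$ contains two factors $zD$. The two lost weights are recovered by $\mathcal I$ and by the multiplier in (\ref{lin}). So $\|K'\|\le c_1/\sigma^2$ with an absolute constant $c_1$. Fix $\sigma$ so that $\|(I-K)^{-1}K'\|\le\frac12$.

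Finally, $\|\chi_L\|_2\lesssim\Lambda_R$, where
\[
\Lambda_R=\sup_{u\le0}\frac{\|L(u)\|_\sigma}{s\,\omega(s)}\lesssim1.
\]
For large $R$, the map $(I-K-K')^{-1}(\chi_L+\mathcal Q(\chi))$ is a contraction of a fixed ball in $X^2$. Its fixed point satisfies
\begin{equation}\label{size}
\|\chi\|_2\lesssim\Lambda_R+\ep(R).
\end{equation}
Equation (\ref{evol}) determines $\dot\chi^{(j+1)}$ from the data and the lower coefficients. So the $\chi^{(j)}$ are smooth in $u$ and do not depend on $\kappa$ or $R$.

\smallskip
\emph{Step 6: regularity and {\bf Condition E}.} Decrease $\kappa$ slightly, which is harmless since $\kappa<2$ was arbitrary. The coefficients acquire a geometrically decaying factor. So all the above series, apart from their constant terms, lie in $X^\infty=\bigcap_mX^m$. Note that $\|T\|_{C^k}\lesssim(1+n)^k[T]_n$. Hence, if $z^iF\in X^\infty$ for some $i\le2$ and $F$ begins with $r^{-j}$, then
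\begin{equation}\label{point}
|\vt^aD^bF|\lesssim\ep(s)z^{2j}\quad\text{on }\Omega,\qquad\text{for all }a,b.
\end{equation}

Differentiate the equations in $u$ at fixed $r$, using
\[
\vt(\Phi^{-1}\dot\Phi)=-\tfrac12\Phi^{-1}\partial_u(H^{-1}\vt H)\Phi.
\]
Only operations preserving $X^\infty$ occur. By induction, all $u$-derivatives of the series converge when $u$ is confined to a compact interval. The sum is therefore a smooth solution of (\ref{e1})--(\ref{Ldot}), hence a vacuum metric.

On $\Omega$ we have $\omega(s)\le\omega(\kappa r)\le\kappa\,\omega(r)$. So $\ep(s)z^2\le\ep(r)$, and (\ref{point}) gives (E1).

For (E2), let $F$ be one of $J-C/r$, $B+l/r$, $A-2M/r$ and $\beta$. It begins with $r^{-2}$ or later. Its linear part involves only $\chi$ and $L$, and both $s\dot\chi$ and $s\dot L/r^2$ lie in $X^\infty$. In the remainder, Leibniz's rule leaves one undifferentiated factor in $X^\infty$, while $s\partial_u$ of the other factor lies in every $\bar X^m$. Hence $z^2s\dot F\in X^\infty$, and (\ref{point}) gives
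\[
|\vt^aD^b\dot F|\lesssim\frac{\ep(s)z^4}s\lesssim\frac{\ep(r)}r.
\]
Condition (E3) follows from the hypotheses and (\ref{Mdot}).

If $\omega=1$ and $\ddot C$ is bounded in each norm, then the first two $u$-derivatives of $C/r$, $M/r$ and $L/r^2$ lie in $X^\infty$. The induction above is then uniform in $u$ up to the second order. So $J,B,A$ and their first two $u$-derivatives are $O_3(1/r)$. By (\ref{e1}), the corresponding derivatives of $\beta$ are $O_2(r^{-2})$. This gives {\bf Conditions D} and {\bf D$'$}. \QED

\begin{rmk}
The vector $m_\nu(-\infty)$ can be prescribed freely through $M(0)$. Take $C=(1+u^2)^{-\alpha/2}\sin u\;T$, with $T=T^\circ$ entire and nonzero and $\frac12<\alpha<1$. This gives vacuum spacetimes that satisfy {\bf Condition D} but not {\bf Condition C}.
\end{rmk}

\section{Good perturbations}

Suppose that {\bf Condition E} holds with $\ep=1/r$, and put $w(u)=\|\dot C(u)\|_{C^2(S^2)}$. The function $w$ is bounded, and so are $rJ$ and $rB$. By (\ref{Mdot}),
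\begin{equation}\label{bound}
|\mathbb D_\nu(r)|\lesssim\oint w.
\end{equation}
By (E3) and interpolation, for each $\eta>0$ there is $c_\eta$ such that
\begin{equation}\label{interp}
w(u)\le\eta+c_\eta\|\dot C(u)\|_{L^2(S^2)}.
\end{equation}

\begin{thm}\label{D}
Under {\bf Condition D$'$}, for every admissible $f$ and every $t_0$, the ADM energy and linear momentum of $N_{t_0}$ exist and equal $m_\nu(-\infty)$.
\end{thm}
\pf The function $\|\dot C(u)\|_{L^2}$ is Lipschitz and, by (\ref{finite}), square integrable. It therefore tends to zero as $u\to-\infty$. By (\ref{interp}), so does $w$. Now apply (\ref{bound}) and Theorems \ref{energy} and \ref{momentum}. \QED

Thus {\bf Condition D} itself forces the news to tend to zero, and the corrections of \cite{Z,HZ2,HZ3} vanish under it. Defects can survive only when the bound on $\ddot C$ is dropped, and then the choice of $f$ does matter.

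\begin{thm}\label{good}
Let $f$ have the form (\ref{fHZ}) with $a_2\in C^\infty(S^2)$, and fix $t_0$. The following are equivalent.
\begin{itemize}
\item[(i)] In every vacuum spacetime satisfying {\bf Condition E} with $\ep=1/r$, the ADM energy and linear momentum of $N_{t_0}$ exist and equal $m_\nu(-\infty)$.
\item[(ii)] The critical set $\Gamma=\{Da_2=0\}$ has zero area.
\end{itemize}
If (ii) fails, there is such a spacetime in which $\mathbb E(r)$ has no limit.
\end{thm}
\pf Assume (ii) and fix $\eta>0$. By (\ref{finite}) and (\ref{interp}), the set $\{w>2\eta\}$ has finite measure. So the measure of its intersection $Z_r$ with $(-\infty,u_r]$ tends to zero.

Choose a compact set $\mathcal K\subset S^2\setminus\Gamma$ whose complement has area less than $\eta$. Cover it by finitely many coordinate rectangles, on each of which one partial derivative of $a_2$ is bounded away from zero. Since $D\phi\to-Da_2$ uniformly, the same holds for $\phi(r,\cdot)$ when $r$ is large. By Fubini's theorem,
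\[
\operatorname{area}\{x\in\mathcal K:\phi(r,x)\in Z_r\}\lesssim|Z_r|\longrightarrow0.
\]
Thus $\limsup\oint w\le\eta\,(8\pi+\sup w)$. As $\eta$ is arbitrary, (\ref{bound}) and Theorems \ref{energy} and \ref{momentum} give (i).

Now suppose that $\Gamma$ has positive area. By Sard's theorem, $a_2(\Gamma)$ is a compact null set. Choose $b_j\in C_c^\infty(\mathbb R)$ with $0\le b_j\le1$ and $\int b_j\le2^{-j}$, equal to $1$ on a neighbourhood of $a_2(\Gamma)$. Put $u_j=t_0-r_j-a_1\ln r_j$. Let $r_j\to\infty$ so quickly that the functions $b_j(u_j-u)$ have disjoint supports in $u<-j$, and that $b_j(a_2+a_3(r_j,\cdot))=1$ on $\Gamma$. Then $b(u)=\sum_jb_j(u_j-u)$ is smooth, bounded and integrable, and $b(\phi(r_j,\cdot))=1$ on $\Gamma$.

Let $T=(DD\cos^2\theta)^\circ$. This tensor is entire, it vanishes only at the poles, and $\dv T$ is a gradient. For any constant $m$, take $L(0)=0$ and
\[
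C=\Big(1+\int_{-\infty}^ub\Big)T,\qquad M=m+\frac14\Big(\int_{-\infty}^ub\Big)\dv\dv T-\frac18\Big(\int_{-\infty}^ub^2\Big)|T|^2.
\]
These satisfy (\ref{Mdot}). Theorem \ref{exist} gives a vacuum spacetime satisfying {\bf Condition E} with $\ep=1/r$.

The second term on the right of (\ref{Ldot}) vanishes, because $l$ is a gradient. So $\|\dot L\|_\sigma\le o(1)+O(b)$ as $u\to-\infty$, and $\|L\|_\sigma=o(|u|)$. Hence $\Lambda_R\to0$ as $R\to\infty$. On $\Omega_{\kappa,R}$ we have $|r\chi|\le\|\chi\|_2$, and every such region contains the far part of $N_{t_0}$. Since $\chi$ does not depend on $R$, (\ref{size}) shows that $r\chi\to0$ on the slice. Thus $rJ\to T$ there, and Theorem \ref{energy} gives
\[
\mathbb E(r)=m+\frac1{16\pi}\oint b\,|T|^2+o(1).
\]
Consequently
\[
\liminf_{j\to\infty}\mathbb E(r_j)\ge m+\frac1{16\pi}\int_\Gamma|T|^2\,dS>m.
\]
By Theorem \ref{mean}, the means of $\mathbb E$ tend to $m$. So $\mathbb E(r)$ has no limit. \QED

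\begin{rmk}
Every non-constant real analytic $a_2$ satisfies (ii). For example, the single choice $t=u+r+\cos\theta$ gives the Bondi limit for both the energy and the momentum in all spacetimes of Theorem \ref{good}. The unperturbed choice $t=u+r$ does not.
\end{rmk}

\end{document}
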